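# Rough paths of any order coupled with Gaussian noise: the sharp joint lift and rough SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diehl, Oberhauser and Riedel constructed a joint lift of Brownian motion and a deterministic α-Hölder rough path for α > 1/3. We construct such a lift for rough paths of any order and a class of Gaussian processes. For independent fractional Brownian motions with Hurst indices $H_i$, it exists if and only if $\alpha+H_i>1/2$ for all $i$ and $H_i+H_j>1/2$ for all $i\ne j$. The associated differential equations are locally Lipschitz in the rough path, in every $L^m$. For Brownian noise we also prove well-posedness and Gaussian tails for every α > 0 with merely Lipschitz, progressively measurable Itô coefficients.

## 1. Introduction

### 1.1 Previous results

Let $B$ be a Brownian motion and $\eta$ a deterministic geometric α-Hölder rough path, $1/3<\alpha<1/2$. Diehl, Oberhauser and Riedel [DOR] constructed a joint lift of $(\eta,B)$ which is α′-Hölder for α′ < α, has Gaussian tails, and is locally Lipschitz in $\eta$ in every $L^m$. They deduced the last two properties for solutions of
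$$dY=f(Y)\,dt+\sigma(Y)\circ dB+c(Y)\,d\eta,\qquad \sigma,c\in \mathrm{Lip}^\gamma,\ \gamma>1/\alpha .$$
The strongest later results that I know are the following.

* **The lift.** Friz and Zorin-Kranich [FZ] replace $B$ by a càdlàg martingale, with $\eta$ still of level two. Bonesini, Ferrucci, Gasteratos and Jacquier [BFGJ] keep $B$ Brownian and allow an adapted $\eta$ of any Hölder exponent. Both constructions use Itô integration.
* **Fractional noise.** For a fractional Brownian motion (fBm) $X$, Young pairing with $\eta$ requires $\alpha+H>1$. The single integral $\int\eta\,dX$ is a classical Wiener integral when $\alpha+H>1/2$. The process $X$ alone has a lift when $H>1/4$ [CQ, FV, GK].
* **The equation.** Friz, Hocquet and Lê [FHL] allow Lipschitz, progressively measurable $f,\sigma$ and prove exponential integrability, for $\alpha>1/3$. The later theory also remains at level two; see [DFP] and its references.

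We determine the exact range of the joint lift for fractional noise (Theorems 1–3). We also remove the restriction $\alpha>1/3$ for Lipschitz Itô coefficients (Theorem 4).

### 1.2 Notation

Time runs over $[0,1]$. For $I=[s,t]$ we write $x_I=x_{st}=x_t-x_s$. The halves of $I$ are $I^-,I^+$, and $\mathcal D_n(I)$ is its partition into $2^n$ equal intervals. The piecewise linear interpolation of $x$ on a partition $\Pi$ is $x^\Pi$. The $L^m(\mathbb P)$ norm is $\|\cdot\|_m$, and $\mathrm{Lip}^\gamma$ is Stein's class.

The signature $Z=S(z)$ of a Lipschitz path is its family of iterated integrals $Z^w_{st}$, indexed by words $w$. It satisfies the shuffle relations and Chen's relation $Z^w_{st}=\sum_{w=uv}Z^u_{sr}Z^v_{rt}$.

Let $\alpha\in(0,1)$ and $N=\lfloor1/\alpha\rfloor$. The space $\mathcal G^\alpha$ of geometric rough paths is the completion of the signatures of Lipschitz paths in $\mathbb R^d$ under the metric $\rho_\alpha$, where
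$$\rho_\alpha(\eta,\bar\eta)=\max_{1\le|w|\le N}\sup_I\frac{|\eta^w_I-\bar\eta^w_I|}{|I|^{\alpha|w|}},\qquad \|\eta\|=\max_{1\le|w|\le N}\sup_I\frac{|\eta^w_I|^{1/|w|}}{|I|^{\alpha}} .$$
By Lyons' extension theorem [FV, Ch. 9], $\eta^w$ is defined for all words. It satisfies $|\eta^w_I|\le C_w\|\eta\|^{|w|}|I|^{\alpha|w|}$ and, on bounded sets, $|\eta_I^w-\bar\eta_I^w|\le C\rho_\alpha(\eta,\bar\eta)|I|^{\alpha|w|}$.

Let $X=(X^1,\dots,X^{d'})$ be a continuous centred Gaussian process with independent components and $X_0=0$. Given $H_i\in(0,1)$, put
$$\kappa_i=(\tfrac12-H_i)_+,\qquad q_i=1/(1-\kappa_i)\in[1,2).$$
We assume that there is a constant $K$ such that, for all $i$ and $I=[s,t]$:

* **(G1)** Every Cameron–Martin path $h$ of $X^i$ satisfies $|h|_{q_i\text{-var};I}\le K|I|^{H_i}\|h\|$.
* **(G2)** If $\alpha+2H_i\le1$, then $r\mapsto\mathbb E(X^i_{sr})^2$ has $q_i$-variation at most $K|I|^{2H_i}$ on $I$.

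Condition (G1) is the Cameron–Martin regularity studied in [FGGR, GK]. Independent fBms with Hurst indices $H_i$ satisfy both conditions (Lemma 5). Our condition on the exponents is
$$\alpha+H_i>\tfrac12\ \text{ for all } i,\qquad H_i+H_j>\tfrac12\ \text{ for all } i\neq j. \tag{$\star$}$$
It allows one of the $H_i$ to be at most $1/4$.

Fix $\beta_i\in(0,H_i)$ such that $(\star)$ still holds with $\beta_i$ in place of $H_i$. The alphabet consists of $d$ *η-letters* and $d'$ *Gaussian letters*. A word $w$ has $|w|_0$ letters of the first kind and $|w|_1$ of the second. Its weight $\theta(w)$ is the sum of $\alpha$ for each η-letter and $H_i$ for each letter $i$. The weight $\theta'(w)$ uses $\beta_i$ instead.

Put $\beta=\min(\alpha,\beta_1,\dots,\beta_{d'})$, $L=\lfloor1/\beta\rfloor$, and
$$[Z]_w=\sup_I\frac{|Z^w_I|}{|I|^{\theta'(w)}},\qquad \rho(Z,\bar Z)=\max_{1\le|w|\le L}[Z-\bar Z]_w,\qquad \|Z\|=\max_{1\le |w|\le L}[Z]_w^{1/|w|}.$$
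Let $\mathcal G$ be the $\rho$-completion of the signatures of Lipschitz paths in $\mathbb R^{d+d'}$. Its elements are geometric β-Hölder rough paths.

### 1.3 Results

**Theorem 1 (joint lift).** *Assume (G1), (G2) and $(\star)$. There are $\mathcal G$-valued random variables $\Lambda^\eta=\Lambda^\eta(X)$, $\eta\in\mathcal G^\alpha$, unique up to null sets, such that for all $m\ge2$ and $R>0$:*

*(i) If $\eta$ is a Lipschitz path, then $\|\rho(S(\eta,X^\Pi),\Lambda^\eta)\|_m\to0$ as the mesh of $\Pi$ tends to $0$.*

*(ii) If $\|\eta\|,\|\bar\eta\|\le R$, then $\|\rho(\Lambda^\eta,\Lambda^{\bar\eta})\|_m\le C_{m,R}\,\rho_\alpha(\eta,\bar\eta)$.*

*They have the following further properties.*

*(iii) Gaussian tails: $\big\|\,\|\Lambda^\eta\|\,\big\|_m\le C(\|\eta\|+\sqrt m)$, with $C$ independent of $m$ and $\eta$.*

*(iv) Suppose $X^n$ satisfy (G1) and (G2) uniformly, $X^{n,i}$ lies in the Gaussian space of $X^i$, and $X^n_t\to X_t$ in $L^2$ for each $t$. Then $\|\rho(\Lambda^\eta(X^n),\Lambda^\eta(X))\|_m\to0$.*

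*(v) $\Lambda^\eta$ extends both $\eta$ and $\lim S(X^\Pi)$. For an η-letter $a$, its coordinate $ai$ is the Wiener integral $\int_s^t\eta^a_{sr}\,dX^i_r$.*

For Brownian motion the hypotheses hold for every $\alpha$. When $1/3<\alpha<1/2$, property (v) identifies $\Lambda^\eta$ with the lift of [DOR], so their consistency result for semimartingales applies to it. One may then take $\beta_i=\alpha$, so no regularity is lost.

**Theorem 2 (equations with Gaussian noise).** *Under the same hypotheses, let $H=\min H_i$. Let $f\in\mathrm{Lip}^{\zeta}$ with $\zeta>1$, and $\sigma,c\in\mathrm{Lip}^\gamma$ with $\gamma>1/\min(\alpha,H)$. Choose the $\beta_i$ so that $\gamma>1/\beta$. Let $Y^\eta$ solve*
$$dY=f(Y)\,dt+(c,\sigma)(Y)\,d\Lambda^\eta$$
*from a given $Y_0$. For $\|\eta\|,\|\bar\eta\|\le R$,*
$$\big\|\sup_t|Y^\eta_t-Y_t^{\bar\eta}|\big\|_m\le C_{m,R}\,\rho_\alpha(\eta,\bar\eta),\tag{1}$$
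$$\mathbb P\big(\sup_t|Y_t^\eta-Y_0|>r\big)\le C_R\exp\big(-r^{\min(2,1+2H)}/C_R\big).$$

For $1/4<H<1/2$ the exponent $1+2H$ cannot be improved, even when $c=0$ [BG].

**Theorem 3 (sharpness).** *Let the $X^i$ be independent fBms with Hurst indices $H_i$, let $\Pi_n=\mathcal D_n([0,1])$, and let $a$ be an η-letter.*

*(a) If $\alpha+H_i\le1/2$, then $\eta\mapsto\int_0^1X^i\,d\eta^a$, defined on Lipschitz paths, is not $\rho_\alpha$-continuous in probability. Neither is $\eta\mapsto Y^\eta_1$, for suitable $C_b^\infty$ vector fields.*

*(b) If $i\neq j$ and $H_i+H_j\le1/2$, then $S(X^{\Pi_n})^{ij}_{01}$ does not converge in probability.*

*Hence a lift with properties (i) and (ii) exists if and only if $(\star)$ holds.*

*(c) Assume $(\star)$. Mollifications $X^\varepsilon$ satisfy $\Lambda^\eta(X^\varepsilon)\to\Lambda^\eta(X)$ for every $\eta$. So do the interpolations $X^{\Pi_n}$ if $\alpha+2\min H_i>1$. If $\alpha+2\min H_i<1$, there is an $\eta\in\mathcal G^\alpha$ for which $\Lambda^\eta(X^{\Pi_n})$ is not bounded in probability.*

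For $H_i=H_j$, part (b) is due to [CQ]. Part (c) exhibits a second threshold, which does not occur for Brownian noise.

Now let $B$ be an $(\mathcal F_t)$-Brownian motion and consider the Itô equation
$$dY=f_t(Y)\,dt+\sigma_t(Y)\,dB+c(Y)\,d\eta \tag{2}$$
with $Y_0$ given and $\mathcal F_0$-measurable. Define $c_w$ recursively by $c_{aw}=(c_a\cdot\nabla)c_w$. For $I=[s,t]$ put
$$T_I(y)=\sum_{1\le|w|\le N}c_w(y)\,\eta^w_I,\qquad \mathcal R_I=Y_I-T_I(Y_s)-\int_If_r(Y_r)\,dr-\int_I\sigma_r(Y_r)\,dB_r .$$
Write $\mathbb E_I=\mathbb E[\,\cdot\,|\mathcal F_s]$ and $\|\xi\|_{m|I}=\operatorname{ess\,sup}(\mathbb E_I|\xi|^m)^{1/m}$. Following [Da, FHL], we call a continuous adapted process $Y$ a *solution* if, for every $m$ and uniformly as $|I|\to0$,
$$\|\mathcal R_I\|_{m|I}=o(|I|^{1/2}),\qquad\|\mathbb E_I\mathcal R_I\|_\infty=o(|I|).$$

**Theorem 4 (rough SDEs of any order).** *Let $0<\alpha\le1/2$ and $c\in\mathrm{Lip}^\gamma$ with $\gamma>1/\alpha$. Let $f,\sigma$ be progressively measurable, uniformly bounded, and uniformly Lipschitz in $y$. For every $\eta\in\mathcal G^\alpha$, equation (2) has a unique solution $Y^\eta$. It is the Itô solution when $\eta$ is Lipschitz. For $\|\eta\|,\|\bar\eta\|\le R$, estimate (1) holds and*
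$$\mathbb P\big(\sup_t|Y^\eta_t-Y_0|>r\big)\le C_R\exp(-r^2/C_R).$$

Under these assumptions the Gaussian tail appears to be new even for $\alpha>1/3$.

We do not treat jumps, non-geometric $\eta$, random $c$, the critical case $\gamma=1/\alpha$, or an $\eta$ correlated with the noise. The works cited in §1.1 cover these in their respective ranges.

## 2. Two preliminary lemmas

By duality, (G1) says that for all partitions $(I_k)$ of $I$ and all real $\lambda_k$,
$$\Big\|\sum_k\lambda_kX^i_{I_k}\Big\|_2\le K|I|^{H_i}\|\lambda\|_{\ell^{1/\kappa_i}}.\tag{3}$$
We also use hypercontractivity [J, Ch. 5–6]: if $\xi$ lies in the sum of the Wiener chaoses of order at most $n$, then $\|\xi\|_m\le C_n m^{n/2}\|\xi\|_2$. On this space, convergence and boundedness in probability are equivalent to their $L^2$ versions.

**Lemma 5.** *(a) An fBm satisfies (G1) and (G2). So do its mollifications, uniformly.*

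*(b) If $X$ satisfies (G1), then $X^\Pi$ satisfies (G1) with constant $3K$, and (G2) with a constant depending on $\Pi$. Moreover $X^\Pi_t\to X_t$ in $L^2$ as the mesh tends to $0$.*

*Proof.* (a) If $H\ge1/2$, increments are nonnegatively correlated, and (3) holds with $K=1$.

Let $H<1/2$. The matrix $\mathbb E X_{I_k}X_{I_l}$ has nonpositive off-diagonal entries and row sums $\mathbb EX_{I_k}X_I\ge0$. Its absolute row sums are therefore at most $2|I_k|^{2H}$. By Hölder's inequality,
$$\Big\|\sum\lambda_kX_{I_k}\Big\|_2^2\le2\sum\lambda_k^2|I_k|^{2H}\le2|I|^{2H}\|\lambda\|^2_{\ell^{1/\kappa}} .$$
Condition (G2) holds because $(r-s)^{2H}$ is monotone in $r$.

A mollification is $X^\varepsilon_t=\int\varphi_\varepsilon(u)X_{-u,t-u}\,du$, where $X$ is two-sided and $\varphi_\varepsilon$ is a rescaled smooth, compactly supported probability density. It inherits (3) by Minkowski's inequality. Also
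$$\mathbb E(X^\varepsilon_{s,s+r})^2=\iint\varphi_\varepsilon(u)\varphi_\varepsilon(v)\big(|r+u-v|^{2H}-|u-v|^{2H}\big)\,du\,dv .$$
For $H<1/2$ this has total variation at most $2\ell^{2H}$ on $0\le r\le\ell$.

(b) The Cameron–Martin paths of $X^\Pi$ are the paths $h^\Pi$, with the quotient norm. Split $I$ into a union of full cells and at most two partial cells. On the union, the $q$-variation of $h^\Pi$ is at most that of $h$. On a partial cell $J'$ of a cell $J$, it is at most $(|J'|/|J|)K|J|^H\|h\|\le K|J'|^H\|h\|$. This gives (G1).

Condition (G2) holds because $X^\Pi$ is Lipschitz as an $L^2$-valued path. The convergence follows from $\|X^i_J\|_2\le K|J|^{H_i}$. ∎

For finitely many vectors $x_k$ in a real Hilbert space, put
$$V(x_k)=\max_{|\lambda_k|\le1}\Big\|\sum_k\lambda_kx_k\Big\|.$$
The next lemma is the classical little Grothendieck inequality.

**Lemma 6.** *For vectors $y_k$ in another real Hilbert space, $V(y_k\otimes x_k)\le\sqrt{\pi/2}\,\max_k\|y_k\|\;V(x_k)$.*

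*Proof.* The coefficients $\lambda_k$ can be absorbed into the $y_k$, so it suffices to bound $\sum y_k\otimes x_k$. Let $g$ be a standard Gaussian vector in the span of the $y_k$, and put $\xi=\sum_k\|y_k\|\operatorname{sign}\langle g,y_k\rangle\,x_k$. Then $\mathbb E[g\otimes\xi]=\sqrt{2/\pi}\sum y_k\otimes x_k$. By Bessel's inequality, the norm of this vector is at most $(\mathbb E\|\xi\|^2)^{1/2}\le\max\|y_k\|\,V(x_k)$. ∎

## 3. Proof of Theorem 1

### 3.1 Words and expansions

Call a word *pure* if it contains only η-letters, or if it is a power $i^k$ of one Gaussian letter. Call any other word *short* if $\theta(w)\le1$, and *long* otherwise.

Every short word has one of the following forms:

* **(A)** $uiv$, where the Gaussian letter $i$ does not occur in $uv$;
* **(B)** $i^kai^l$, where $a$ is an η-letter and $k+l\ge2$.

Indeed, a short word not of type (A) contains some Gaussian letter $i$ twice. If two of its positions carried letters other than $i$, pairing each with a copy of $i$ would give $\theta(w)>1$ by $(\star)$. So there is exactly one such position. Its letter is not Gaussian, since the word is not of type (A).

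Fix one such representation for each short word. Write it as $w=ubv$, with $b=i$ in case (A) and $b=a$ in case (B).

Let $Z=S(z)$ with $z$ Lipschitz, and let $I=[s,t]$. By Fubini's theorem, $Z^{ubv}_I=\int_IF_r\,dz^b_r$ with $F_r=Z^u_{sr}Z^v_{rt}$. Telescoping the dyadic Riemann sums gives
$$Z^{ubv}_I=F_sZ^b_I+\sum_{n\ge0}\ \sum_{J\in\mathcal D_n(I)}F_{J^-}Z^b_{J^+}.\tag{4}$$
If $|w|\ge2$, then $\sum_{J\in\mathcal D_n(I)}Z^w_J\to0$. Chen's relation therefore gives
$$Z^w_I=\sum_{n\ge0}\ \sum_{J\in\mathcal D_n(I)}\ \sum_{\substack{w=uv\\u,v\ne\emptyset}}Z^u_{J^-}Z^v_{J^+}.\tag{5}$$
For $J=[r,r']\subset I$, Chen's relation also gives
$$F_J=\sum_{\substack{u=u'u''\\u''\neq\emptyset}}Z^{u'}_{sr}Z^{u''}_JZ^v_{r't}-\sum_{\substack{v=v'v''\\v'\ne\emptyset}}Z^u_{sr}Z^{v'}_JZ^{v''}_{r't}.\tag{6}$$

Call a family of random variables $(Z^w_I)$ *admissible over $(\eta,X)$* if:

* its pure coordinates are $\eta^w_I$ and $(X^i_I)^k/k!$;
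* each instance of Chen's relation holds almost surely;
* $Z^w_I$ lies in the sum of the chaoses of order at most $|w|_1$ generated by those $X^i$ whose letters occur in $w$;
* (4) holds for short words and (5) for long words, with convergence in probability.

By induction on length, there is at most one admissible family. If $\eta$ and $X$ have Lipschitz paths, then $S(\eta,X)$ is admissible.

### 3.2 Moment bounds

**Proposition 7.** *Let $Z,\bar Z$ be admissible over $(\eta,X)$ and $(\bar\eta,X)$, with $\|\eta\|,\|\bar\eta\|\le R$. Then*
$$\|Z^w_I\|_2\le C_w\|\eta\|^{|w|_0}|I|^{\theta(w)},\qquad \|Z^w_I-\bar Z^w_I\|_2\le C_{w,R}\,\rho_\alpha(\eta,\bar\eta)\,|I|^{\theta(w)}.\tag{7}$$
*The $n$-th term of the series (4) or (5) for $w$ satisfies the first bound with an extra factor $2^{-n\varepsilon}$, where $\varepsilon=\varepsilon(w)>0$. The constants depend on $X$ only through $K$ and the $H_i$.*

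*If $\eta$ is Lipschitz, the first bound and its termwise version hold without (G2), with the Lipschitz constant in place of $\|\eta\|$.*

*Proof.* We use induction on length. The claims are clear for pure words. By hypercontractivity and Hölder's inequality, a product of shorter coordinates is bounded in $L^2$ by a constant times the product of their bounds. This handles the leading term in (4). It also handles long words, with $\varepsilon=\theta(w)-1$.

*Type (A).* Let $\mu$ be the least weight of a letter other than $i$. By $(\star)$, $\mu>\kappa_i$. For $J\in\mathcal D_n(I)$, formula (6) and the induction hypothesis give
$$\|F_{J^-}\|_2\le C\|\eta\|^{|w|_0}|I|^{\theta(uv)}2^{-n\mu}.$$
By (3), $V(X^i_{J^+}:J\in\mathcal D_n(I))\le K|I|^{H_i}2^{n\kappa_i}$.

Since $F$ is independent of $X^i$, the $L^2$ norm of $\sum_JF_{J^-}X^i_{J^+}$ equals the norm of $\sum_JF_{J^-}\otimes X^i_{J^+}$. Lemma 6 gives the claim with $\varepsilon=\mu-\kappa_i$.

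*Type (B).* Here $\alpha+2H_i\le1$, so (G2) applies. Drop the index $i$ and put $x_r=X_{sr}$ and $v_r=\mathbb Ex_r^2$. All families below are indexed by $J\in\mathcal D_n(I)$. By (3), (G2) and Hölder's inequality,
$$V(x_{J^-})\le K|I|^H2^{n\kappa},\qquad V(v_{J^-})=\sum_J|v_{J^-}|\le K|I|^{2H}2^{n\kappa}.$$

The power $x_r^j$ is a fixed linear combination of the terms $v_r^p\,{:}x_r^{j-2p}{:}$. The Wick power ${:}x_r^{j-2p}{:}$ is the image of $x_r^{\otimes(j-2p)}$ under a multiple of a linear isometry. The increment of $v^p\,x^{\otimes(j-2p)}$ over $J^-$ telescopes into terms in which one factor is replaced by its increment and the others are evaluated at endpoints of $J^-$. Since $\|x_r\|_2\le K|I|^H$ and $v_r\le K^2|I|^{2H}$, Lemma 6 gives
$$V\big((x^j)_{J^-}\big)\le C|I|^{jH}2^{n\kappa}.$$

Now $F_r=x_r^k(x_t-x_r)^l/(k!\,l!)$ is a linear combination of the products $x_r^jx_t^{k+l-j}$. The second factor does not depend on $r$. Hölder's inequality and hypercontractivity thus give $V(F_{J^-})\le C|I|^{(k+l)H}2^{n\kappa}$. Consequently
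$$\Big\|\sum_JF_{J^-}\eta^a_{J^+}\Big\|_2\le\max_J|\eta^a_{J^+}|\;V(F_{J^-})\le C\|\eta\|\,|I|^{\theta(w)}2^{-n(\alpha-\kappa)},$$
and $\alpha>\kappa$ by $(\star)$.

This is the only use of (G2). If $\eta$ is Lipschitz, use instead the triangle inequality and $\|F_{J^-}\|_2\le C|I|^{(k+l)H}2^{-nH}$.

*Differences.* In case (B), formula (4) is linear in $\eta^a$. In (5), and in (6) and the leading term for case (A), telescope each difference of products so that exactly one factor is a difference of shorter coordinates. Since $F-\bar F$ is again independent of $X^i$ in case (A), the estimates above give the second bound in (7). ∎

**Corollary 8.** *Let $Z^n$ be admissible over $(\eta^n,X^n)$, with $\eta^n\to\eta$ in $\mathcal G^\alpha$ and $X^n\to X$ as in Theorem 1(iv). Then every coordinate of $Z^n$ converges in every $L^m$, and the limit is admissible over $(\eta,X)$. If $\eta^n=\eta$ is Lipschitz, (G2) is not needed.*

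*Proof.* Use induction on length. Each term of (4) or (5) is a polynomial in shorter coordinates, so it converges. The terms are dominated in $L^2$ by a fixed geometric sequence, so the sums converge too. The defining properties of admissibility pass to the limit. ∎

By Lemma 5(b) and Corollary 8 applied to $S(\eta,X^\Pi)$, an admissible family exists for Lipschitz $\eta$. A second application, with $X^n=X$, gives one for every $\eta\in\mathcal G^\alpha$. Call it $\Lambda^\eta$.

### 3.3 Pathwise bounds

Let $M_w(Z)$ be the supremum of $|Z^w_J|/|J|^{\theta'(w)}$ over dyadic intervals $J\subset[0,1]$. If $|w|_1\ge1$, then $\theta'(w)<\theta(w)$, and
$$\mathbb E\,M_w(Z)^m\le\sum_{J\text{ dyadic}}|J|^{-m\theta'(w)}\,\mathbb E|Z^w_J|^m.\tag{8}$$
By (7) and hypercontractivity, for large $m$ and hence for all $m\geq2$,
$$\|M_w(\Lambda^\eta)\|_m\le C\|\eta\|^{|w|_0}m^{|w|_1/2},\qquad\|M_w(\Lambda^\eta-\Lambda^{\bar\eta})\|_m\le C_{m,R}\,\rho_\alpha(\eta,\bar\eta).$$
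When $|w|_1=0$, these bounds hold deterministically.

An interval with dyadic endpoints is a finite union of consecutive dyadic intervals, with at most two of each length. Applying Chen's relation to this decomposition gives, on dyadic times,
$$[Z]_w\le C\sum_{w=w_1\cdots w_p}\prod_jM_{w_j}(Z),$$
$$[Z-\bar Z]_w\le C\sum_{w=w_1\cdots w_p}\sum_jM_{w_j}(Z-\bar Z)\prod_{l\ne j}\big(M_{w_l}(Z)+M_{w_l}(\bar Z)\big).$$
The outer sums run over factorisations into nonempty words.

Thus $\Lambda^\eta$ extends continuously from dyadic times. The extension is a modification of the original family, which is $L^2$-continuous by (7) and Chen's relation. Hölder's inequality now gives (ii) and (iii).

For (i) and (iv), apply (8) to the relevant difference. Each summand tends to zero by Corollary 8, and Proposition 7 gives a summable majorant. The last displayed inequality then gives convergence in $\rho$.

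By (i), (ii) and density, $\Lambda^\eta$ lies in $\mathcal G$ almost surely and is unique.

Finally, the coordinates without η-letters do not depend on $\eta$. For $w=ai$, both (4) and (5) are the limit of the left Riemann sums of $\int_s^t\eta^a_{sr}\,dX^i_r$. This proves (v). ∎

## 4. Proof of Theorem 2

We follow the counting method of [CLL], also used in [DOR]. The usual translation estimate requires $\beta+1/q_i>1$, which fails when $H_i\le1/4$. Lemma 9 replaces it.

A *control* $\omega$ is a continuous superadditive function of intervals that vanishes on points. We use the standard sewing estimate. If $|\Xi_{st}-\Xi_{sr}-\Xi_{rt}|\le A\,\omega([s,t])^\tau$ with $\tau>1$, and the Riemann sums of $\Xi$ tend to zero, then $|\Xi_I|\le C_\tau A\,\omega(I)^\tau$. We also use Young's inequality, which is a consequence.

**Lemma 9.** *Let $z$ and $h$ be Lipschitz paths, with $h$ real-valued, and let $\omega(I_0)\le1$. Suppose that for all $I\subset I_0$ and $1\le|w|\le L$,*
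$$|S(z)^w_I|\le M\omega(I)^{\theta'(w)},\qquad|h_I|\le\omega(I)^{1/q_i}.$$
*Let $\tilde z$ be obtained by adding $h$ to the Gaussian coordinate $i$ of $z$. Then $S(\tilde z)$ satisfies the same bounds, with a constant depending only on $M$ and the exponents.*

*Proof.* Fix $I=[s,t]\subset I_0$; we may assume $\omega(I)>0$. For $J\subset I$ put $\hat\omega(J)=\omega(J)/\omega(I)$. We have $1/q_i\ge\beta_i$, and $\theta'(b)+1/q_i>1$ for every letter $b\neq i$. The claim is clear for words without $i$ and for powers of $i$. Three cases remain.

*The word is $uiv$, with $i$ not in $uv$.* Its coordinate changes by $\int_IF\,dh$. By (6), $|F_J|\le C\omega(I)^{\theta'(uv)}\hat\omega(J)^\mu$, where $\mu=\min_{b\ne i}\theta'(b)$. Also $|F_s|\le C\omega(I)^{\theta'(uv)}$. Young's inequality bounds the change by $C\omega(I)^{\theta'(uv)+1/q_i}$.

*The word is $i^kbi^l$, with $b\ne i$.* The new coordinate is a linear combination of the terms
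$$(\tilde z^i_I)^{j_1}\int_I(h_{sr})^{j_2}\,dG_r,\qquad G_r=S(z)^{i^{j_3}b}_{sr},\qquad j_1+j_2+j_3=k+l.$$
Chen's relation gives $|G_J|\le C\omega(I)^{j_3\beta_i+\theta'(b)}\hat\omega(J)^{\theta'(b)}$. The increments of $r\mapsto(h_{sr})^{j_2}$ are at most $C\omega(I)^{j_2/q_i}\hat\omega(J)^{1/q_i}$. Young's inequality again gives the required bound.

*The word contains $i$ at least twice, and other letters in at least two positions.* Then $\theta'(w)>1$. The bound follows from Chen's relation, induction on length, and the sewing estimate. ∎

Put $p=1/\beta$ and $q=\max q_i<2$, and define the control
$$\omega_Z(I)=\sum_{1\le|w|\le L}\ \sup_{(I_k)\text{ partition of }I}\ \sum_k|Z^w_{I_k}|^{p/|w|}.$$
For a constant $M$ chosen below, let $\nu(Z)$ be the least number of intervals in a partition of $[0,1]$ with $\omega_Z\le M$ on each. The map $(Z,I)\mapsto\omega_Z(I)$ is lower semicontinuous. By compactness of the set of partition points, the sets $\{\nu\le n\}$ are closed in $\mathcal G$.

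Let $\eta$ be Lipschitz with $\|\eta\|\le R+1$. By (i) and (iii), there is $M_0=M_0(R)$ such that $A=\{x:\|S(\eta,x)\|\le M_0\}$ has probability at least $1/2$ under the law of $X^\Pi$, for all sufficiently fine $\Pi$.

Let $r\ge1$. By the finite-dimensional Gaussian isoperimetric inequality, with probability at least $1-e^{-r^2/2}$ we can write $X^\Pi=x+h$, where $x\in A$ and $h$ has Cameron–Martin norm at most $r$. Consider the control
$$\omega(I)=|I|+\sum_i|h^i|^{q_i}_{q_i\text{-var};I}.$$
By Lemma 5(b), $\omega([0,1])\le Cr^q$. So $[0,1]$ splits into at most $Cr^q$ intervals with $\omega\le1$.

On each of them, apply Lemma 9 once for each $i$. Since $p\theta'(w)\ge|w|$, we obtain $\omega_{S(\eta,X^\Pi)}\le M$ there, for some $M=M(R)$. Now use the portmanteau theorem, first as the mesh tends to zero and then as Lipschitz paths approximate a general $\eta$. This gives
$$\mathbb P\big(\nu(\Lambda^\eta)>Cr^q\big)\le e^{-r^2/2}\qquad(r\ge1,\ \|\eta\|\le R).\tag{9}$$

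We use the following standard facts on rough differential equations with drift [FV, Ch. 10 and §12.1]. Under our assumptions on $f,\sigma,c$, each $Z\in\mathcal G$ drives a unique solution. If $\omega_Z(I),\omega_{\bar Z}(I)\le M$ on $I=[s,t]$, then
$$\sup_I|Y-Y_s|\le C,\qquad\sup_I|Y-\bar Y|\le C\big(|Y_s-\bar Y_s|+\rho(Z,\bar Z)\big).$$
These are the growth and Lipschitz estimates for the control $\omega_Z+\omega_{\bar Z}+|\cdot|$.

Iterating over the partitions, and over their common refinement, gives
$$\sup|Y-Y_0|\le C\nu(Z),\qquad\sup|Y-\bar Y|\le C^{\nu(Z)+\nu(\bar Z)}\rho(Z,\bar Z).$$
Since $2/q=\min(2,1+2H)$, the first inequality and (9) give the tail bound. Since $q<2$, (9) bounds all exponential moments of $\nu(\Lambda^\eta)$. The second inequality, Cauchy–Schwarz and (ii) then give (1). ∎

## 5. Proof of Theorem 3

**(a)** We use the classical random-sign argument. Let $U$ be any continuous process for which $\eta\mapsto\int_0^1U\,d\eta^a$ is continuous in probability. For a dyadic interval $J$, let $\psi_J$ be the tent function of height one on $J$. Put
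$$\xi_J=|J|^\alpha\int_0^1 U\,d\psi_J,\qquad Q_n=\sum_{|J|\ge2^{-n}}\xi_J^2.$$
We claim that $Q_\infty<\infty$ almost surely.

For any signs $\epsilon_J$, the increment of $\sum_{|J|\ge2^{-n}}\epsilon_J|J|^\alpha\psi_J$ over $I$ is at most
$$\sum_k2^{-k\alpha}\min(2,2^{k+1}|I|)\le C|I|^\alpha.$$
The signature of a scalar path consists of the normalised powers of its increments. By continuity at zero and homogeneity, for each $\delta>0$ there is therefore an $M$ with $\mathbb P(|\sum\epsilon_J\xi_J|>M)\le\delta$, for all $n$ and all signs.

Choose the signs independently at random. By the Paley–Zygmund inequality, $|\sum\epsilon_J\xi_J|^2\ge Q_n/2$ with conditional probability at least $1/12$. Hence $\mathbb P(Q_n>2M^2)\le12\delta$, which proves the claim.

For $U=X^i$, scaling gives $\mathbb E\xi_J^2=C|J|^{2\alpha+2H_i}$ with $C>0$. So $\mathbb EQ_n\to\infty$ when $\alpha+H_i\le1/2$. Since $\mathbb EQ_n^2\le3(\mathbb EQ_n)^2$, Paley–Zygmund gives $\mathbb P(Q_\infty=\infty)\ge1/12$. Continuity therefore fails.

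For the equation, take $dY^1=dX^i$ and $dY^2=\chi(Y^1)\,d\eta^a$, with $Y_0=0$. Choose $\chi\in C_b^\infty$ equal to the identity on an interval so large that the paths $\chi(X^i)$ and $X^i$ coincide with probability greater than $11/12$. Then $U=\chi(X^i)$ also violates the claim.

**(b)** Put $A_n=S(X^{\Pi_n})^{ij}_{01}$ and $k=2^{n+1}$. Then
$$A_{n+1}-A_n=\tfrac12\sum_{J\in\Pi_n}\big(X^i_{J^-}X^j_{J^+}-X^i_{J^+}X^j_{J^-}\big).$$
Its variance is $\tfrac14k^{-2(H_i+H_j)}\operatorname{tr}(\Sigma_iO\Sigma_jO^{\mathsf T})$. Here $O$ is orthogonal and $\Sigma_i$ is the $k\times k$ Toeplitz covariance matrix of the unit increments of $X^i$.

Both Hurst indices are below $1/2$, so both spectral densities are bounded and positive almost everywhere. By Szegő's theorem [GS], the empirical eigenvalue distribution converges to the distribution of the spectral density. Hence, for some $\delta>0$ and all large $k$, each matrix has at least $3k/4$ eigenvalues above $\delta$.

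Thus $\Sigma_i\ge\delta P$ and $O\Sigma_jO^{\mathsf T}\ge\delta P'$ for orthogonal projections $P,P'$ whose ranges meet in dimension at least $k/2$. The trace is at least $\delta^2k/2$, so the variance does not tend to zero. As $A_n$ lies in the second chaos, it does not converge in probability.

**(c)** The convergence statements follow from Theorem 1(iv) and Lemma 5, since (G2) is vacuous when $\alpha+2\min H_i>1$.

Suppose $\alpha<\alpha'<1-2H_i$. Let the only nonzero coordinate of $\eta$ be
$$\eta^a_r=\sum_{j\ge0}2^{-j\alpha'}\sin(2\pi2^jr).$$
This path is α′-Hölder, so it defines an element of $\mathcal G^\alpha$. The coordinate $iia$ of $\Lambda^\eta(X^{\Pi_n})$ on $[0,1]$ is $\frac12\int_0^1(X^{\Pi_n,i}_r)^2\,d\eta^a_r$. With $k=2^n$,
$$\mathbb E(X^{\Pi_n,i}_r)^2=g_n(r)-k^{-2H_i}\phi(kr),\qquad\phi(x)=\{x\}(1-\{x\})=\frac16-\sum_{l\ge1}\frac{\cos2\pi lx}{\pi^2l^2},$$
where $g_n$ is the interpolation of $r^{2H_i}$.

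The integrals $\int g_n\,d\eta^a$ are bounded because $g_n$ increases from $0$ to $1$. By integration by parts, $\int_0^1\phi(kr)\,d\eta^a_r$ may be computed term by term. Every $j$ contributes a nonpositive amount, and $j=n$ contributes $-k^{1-\alpha'}/\pi$. The mean of the coordinate is therefore at least $k^{1-\alpha'-2H_i}/(2\pi)-C$, which tends to infinity. As the coordinate has chaos order at most two, it is not bounded in probability. ∎

## 6. Proof of Theorem 4

We combine Davie's expansion [Da], the stochastic sewing argument of Lê [Le], and the conditional norms of [FHL].

Decreasing $\gamma$ if necessary, write $\gamma=N+\lambda$ with $0<\lambda\le1$. Put $\varepsilon=\alpha\gamma-1\in(0,\alpha]$. Note that $c_w\in\mathrm{Lip}^{\gamma-|w|+1}$. Constants may depend on $R$, the exponents and the bounds on the coefficients. Bars refer to $\bar\eta$.

### 6.1 A deterministic lemma

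**Lemma 10.** *Let $|I|=\delta$ and $y'=y+T_{I^-}(y)$. There are a matrix $A_I(y)$ and a vector $G_I(y,z)$ such that*
$$T_{I^-}(y)+T_{I^+}(y'+z)-T_I(y)=A_I(y)z+G_I(y,z).$$
*With $\Theta=|y-\bar y|+\rho_\alpha(\eta,\bar\eta)$, they satisfy*
$$|A_I(y)|\le C\delta^\varepsilon,\qquad|A_I(y)-\bar A_I(\bar y)|\le C\delta^\varepsilon\Theta,$$
$$|G_I(y,z)|\le C\delta^\varepsilon(\delta+|z|^2),\qquad|G_I(y,z)-\bar G_I(\bar y,z)|\le C\delta^\varepsilon(\delta+|z|^2)\Theta,$$
$$|G_I(y,z)-G_I(y,\bar z)|\le C\delta^\varepsilon\min\big(1,\delta^{1/2}+|z|+|\bar z|\big)\,|z-\bar z|.$$

*Proof.* Put
$$A_I=\sum_{1\le|w|<N}Dc_w(y')\,\eta^w_{I^+},\qquad G_I=G^0_I+\sum_{1\le|w|\le N}g_w(y',z)\,\eta^w_{I^+},$$
where $G^0_I=T_{I^-}(y)+T_{I^+}(y')-T_I(y)$ and
$$g_w(y',z)=c_w(y'+z)-c_w(y')-\mathbf 1_{|w|<N}\,Dc_w(y')z.$$
Since $|y'-\bar y'|\le C\Theta$ and $Dc_w$ is Lipschitz for $|w|<N$, the bounds on $A_I$ hold.

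*The terms $g_w$.* Let $\tau=\min(2,\gamma-|w|)$. Taylor's theorem gives $|g_w|+|\partial_{y'}g_w|\le C|z|^\tau$. Since $\alpha\le1/2$, we have $\alpha|w|+\tau/2\ge1+\varepsilon$. Hence
$$\delta^{\alpha|w|}|z|^\tau\le\delta^\varepsilon\,\delta^{1-\tau/2}|z|^\tau\le\delta^\varepsilon(\delta+|z|^2).$$
For $|w|<N$ we have $|\partial_zg_w|\le C\min(1,|z|)$. For $|w|=N$ we have $|\partial_zg_w|\le C$ and $\delta^{\alpha N}\le\delta^{1/2+\varepsilon}$. So these terms satisfy all the bounds claimed for $G_I$.

*The term $G^0_I$.* Put $E=T_{I^-}(y)$. By Chen's relation,
$$G^0_I=\sum_{1\le|w|\le N}\eta^w_{I^+}\Big[c_w(y+E)-\sum_{0\le|v|\le N-|w|}c_{vw}(y)\,\eta^v_{I^-}\Big].$$
Fix $w$ and put $k=N-|w|$, so that $c_w\in\mathrm{Lip}^{k+1+\lambda}$. By the Leibniz rule, $c_{vw}$ is the sum of $D^jc_w(c_{v_1},\dots,c_{v_j})$ over all set partitions of the positions of $v$, where $v_1,\dots,v_j$ are the corresponding subwords. The shuffle relations then give, for $1\le n\le k$,
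$$\sum_{|v|=n}c_{vw}\,\eta^v=\sum_{j\geq1}\frac1{j!}\sum_{\substack{|v_1|+\dots+|v_j|=n\\ v_l\neq\emptyset}}D^jc_w(c_{v_1},\dots,c_{v_j})\,\eta^{v_1}\cdots\eta^{v_j}.$$

Expand $c_w(y+E)$ to order $k$ in $E$. By this identity, the terms of total word length at most $k$ cancel the sum in the bracket. The other polynomial terms have total length at least $k+1$ and bounded Lipschitz coefficients. The Taylor remainder $\Psi(y,E)$ satisfies
$$|\Psi|\le C|E|^{k+1},\qquad|\partial_E\Psi|\le C|E|^k,\qquad|\partial_y\Psi|\le C|E|^{k+\lambda}.$$
Since $|E|\le C\delta^\alpha$ and $|E-\bar E|\le C\delta^\alpha\Theta$, we obtain $|G^0_I|\le C\delta^{\alpha\gamma}$ and $|G^0_I-\bar G^0_I|\le C\delta^{\alpha\gamma}\Theta$. As $\alpha\gamma=1+\varepsilon$, this proves the lemma. ∎

For a continuous adapted $Y$ and $I=[s,t]$, put $z_I=Y_I-T_I(Y_s)$. By Lemma 10,
$$\Gamma_I:=z_I-z_{I^-}-z_{I^+}=\mathcal R_I-\mathcal R_{I^-}-\mathcal R_{I^+}=A_I(Y_s)z_{I^-}+G_I(Y_s,z_{I^-}).\tag{10}$$
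Suppose each $\xi_J$, $J\in\mathcal D_n(I)$, is measurable at the right endpoint of $J$. For $m\ge2$, the Burkholder and Minkowski inequalities give
$$\Big\|\sum_J\xi_J\Big\|_m\le\sum_J\|\mathbb E_J\xi_J\|_m+C_m\Big(\sum_J\|\xi_J\|_m^2\Big)^{1/2},\tag{11}$$
and the same holds conditionally on $\mathcal F_s$. For a solution, (11) shows that $\sum_{J\in\mathcal D_n(I)}\mathcal R_J\to0$. Therefore
$$\mathcal R_I=\sum_{n\ge0}\ \sum_{J\in\mathcal D_n(I)}\Gamma_J\qquad\text{in every }L^m.\tag{12}$$

### 6.2 A priori bounds

Let $\eta$ be Lipschitz with $\|\eta\|\le R$, and let $Y$ be the Itô solution. For $J=[u,v]$,
$$\mathcal R_J=\int_J\big(c(Y_r)-c(Y_u)\big)\,d\eta_r-\sum_{2\le|w|\le N}c_w(Y_u)\,\eta^w_J.$$
So $\|\mathcal R_J\|_{m|J}\le C_\eta\sqrt m\,|J|^{3/2}$, where $C_\eta$ depends on the Lipschitz constant of $\eta$. In particular, $Y$ is a solution.

We claim that, with $C$ independent of $m\ge2$ and of that Lipschitz constant,
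$$\|z_I\|_{m|I}\le C\big(\sqrt{m|I|}+m|I|\big),\qquad|\mathbb E_Iz_I|\le C|I|.\tag{13}$$

Choose $n$ with $C_\eta2^{-n/2}\le1$. For $J\in\mathcal D_k(I)$, $k\le n$, we construct a decomposition $z_J=\int_J\Phi^J\,dB+Q_J$ by downward induction on $k$.

At level $n$, take $\Phi^J=\sigma(Y)$. Then $Q_J=\int_Jf\,dr+\mathcal R_J$, so $\|Q_J\|_{m|J}\le Cm|J|$. At lower levels, use (10) to set
$$\Phi^J=(\mathrm{Id}+A_J)\Phi^{J^-}\ \text{ on }J^-,\qquad\Phi^J=\Phi^{J^+}\ \text{ on }J^+,$$
$$Q_J=(\mathrm{Id}+A_J)Q_{J^-}+Q_{J^+}+G_J.$$
The matrix $A_J$ is measurable at the left endpoint of $J$, so $\Phi^J$ is progressively measurable. Since $\prod_k(1+C2^{-k\varepsilon})<\infty$, all the $\Phi^J$ are bounded by one constant.

Hence $W=\int_{J^-}\Phi^{J^-}dB$ satisfies $\||W|^2\|_{m|J}\le Cm|J|$. Since $z_{J^-}=W+Q_{J^-}$, Lemma 10 gives
$$|G_J|\le C|J|^\varepsilon\big(|J|+|W|^2+|Q_{J^-}|\big).$$
The numbers $a_k=\max_{J\in\mathcal D_k(I)}\|Q_J\|_{m|J}/(m|J|)$ therefore satisfy
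$$a_n\le C,\qquad a_k\le(1+C2^{-k\varepsilon})a_{k+1}+C2^{-k\varepsilon}.$$
So $a_0\le C$. Together with the bound on $\Phi^I$, this proves (13).

By (10) and (13), $\|\Gamma_I\|_{m|I}\le C_m|I|^{1/2+\varepsilon}$ and $|\mathbb E_I\Gamma_I|\le C|I|^{1+\varepsilon}$. Then (11) and (12) give
$$\|\mathcal R_I\|_{m|I}\le C_m|I|^{1/2+\varepsilon},\qquad|\mathbb E_I\mathcal R_I|\le C|I|^{1+\varepsilon}.\tag{14}$$

### 6.3 Stability, uniqueness and existence

Let $Y,\bar Y$ be solutions for $\eta,\bar\eta$ with the same initial value, and fix $m>1/\alpha$. On all sufficiently short intervals, both satisfy
$$\|z_I\|_{2m|I}\le C|I|^{1/2},\qquad|\mathbb E_Iz_I|\le C|I|.\tag{15}$$
For Lipschitz drivers, (13) gives this on all intervals, with $C$ depending only on $m$ and $R$.

Write $\Delta$ for the difference between unbarred and barred quantities. On a short interval $I_0=[s_0,s_0+\ell]$, consider the finite numbers
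$$U_0=\rho_\alpha(\eta,\bar\eta)+\sup_{r\in I_0}\|\Delta Y_r\|_m,\qquad U_1=\sup_{I\subset I_0}\Big(\frac{\|\Delta z_I\|_m}{|I|^{1/2}}+\frac{\|\mathbb E_I\Delta z_I\|_m}{|I|}\Big).$$
For $I=[s,t]\subset I_0$, put $z=z_{I^-}$ and $\bar z=\bar z_{I^-}$. By (10),
$$\Delta\Gamma_I=(\Delta A_I)z+\bar A_I\Delta z+\big[G_I(Y_s,z)-\bar G_I(\bar Y_s,z)\big]+\big[\bar G_I(\bar Y_s,z)-\bar G_I(\bar Y_s,\bar z)\big].$$

Apply Lemma 10 to each term. The factor $\Theta$ is $\mathcal F_s$-measurable and $\|\Theta\|_m\le U_0$, so (15) controls the first and third terms. The second is controlled by $U_1$. For the fourth, bound the minimum in Lemma 10 by $1$ when estimating its $L^m$ norm. For its conditional mean, use
$$\mathbb E_I\big[(|I|^{1/2}+|z|+|\bar z|)\,|\Delta z|\big]\le C|I|^{1/2}(\mathbb E_I|\Delta z|^2)^{1/2}.$$
We obtain
$$\|\Delta\Gamma_I\|_m\le C(U_0+U_1)|I|^{1/2+\varepsilon},\qquad\|\mathbb E_I\Delta\Gamma_I\|_m\le C(U_0+U_1)|I|^{1+\varepsilon}.$$
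By (11) and (12), $\Delta\mathcal R_I$ satisfies the same bounds.

Since $f$ and $\sigma$ are Lipschitz, the Lebesgue and Itô integrals contribute at most $CU_0$ to $U_1$. Thus $U_1\le CU_0+C\ell^\varepsilon(U_0+U_1)$, and $U_1\le CU_0$ for small $\ell$.

It follows that $\|\Delta Y_I\|_m\le CU_0|I|^\alpha$ for $I\subset I_0$. Decreasing $\ell$ once more gives $U_0\le2(\rho_\alpha(\eta,\bar\eta)+\|\Delta Y_{s_0}\|_m)$. Iterating over $[0,1]$,
$$\|\Delta Y_I\|_m\le C\rho_\alpha(\eta,\bar\eta)\,|I|^\alpha .$$
Taking $\eta=\bar\eta$ proves uniqueness. For Lipschitz drivers, Kolmogorov's criterion gives (1), with a constant depending only on $m$ and $R$.

The map $\eta\mapsto Y^\eta$ therefore extends to $\mathcal G^\alpha$, and (1) persists. Along an approximating sequence, $\mathcal R_I$ converges in every $L^m$. So (14) passes to the limit, and $Y^\eta$ is a solution.

### 6.4 Gaussian tails

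By approximation it suffices to treat Lipschitz $\eta$. For $I=[s,t]$,
$$O_I:=\sup_{r\in I}|Y_r-Y_s|\le\sum_{k\ge0}\max_{J\in\mathcal D_k(I)}|Y_J|,\qquad|Y_J|\le C|J|^\alpha+|z_J|.$$
For $m\ge4$, (13) gives
$$\|O_I\|_{m|I}\le C+C\sum_k2^{k/m}\Big(\sqrt{m|I|2^{-k}}+m|I|2^{-k}\Big)\le C(1+m|I|).$$

Take $|I|=1/n$. Then $\|nO_I\|_{m|I}\le C_1(n+m)$ for all $m\ge1$. Put $\mu=1/(2eC_1)$. Using $x^m/m!\le e^x$,
$$\mathbb E_I\exp(\mu nO_I)\le\sum_{m\ge0}(\mu C_1)^me^{n+m}=2e^n.$$
Conditioning successively on $n$ consecutive intervals gives, for every $n\ge1$,
$$\mathbb E\exp\big(\mu n\sup_t|Y_t-Y_0|\big)\le(2e^n)^n\le e^{2n^2}.$$
For $r\ge4/\mu$, Markov's inequality with $n=\lfloor\mu r/4\rfloor$ gives $\mathbb P(\sup_t|Y_t-Y_0|>r)\le e^{-2n^2}$. This is the required Gaussian tail. ∎
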